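# The Second-Order Complexity of Best Arm Identification with Fixed Confidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second term of the sample complexity of best arm identification in one-parameter exponential family bandits. We construct a $\delta$-PAC strategy such that, on every model $\mu$ with a unique best arm,
$$\mathbb E_\mu[\tau_\delta]\le T^*(\mu)\Big(\log\tfrac1\delta+\tfrac12\log\log\tfrac1\delta\Big)+O(1),$$
where $T^*$ is the characteristic time of Garivier and Kaufmann. We also prove that no strategy can improve on this bound by an amount tending to infinity, except on a set of models of Lebesgue measure zero. The coefficient $1/2$ depends neither on the family nor on the number of arms. The strategy combines the D-Tracking rule of Track-and-Stop, which we show to waste only a bounded number of draws, with a new stopping threshold.

## 1. Introduction

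A bandit model consists of $K\ge2$ distributions, called arms, with unknown means $\mu=(\mu_1,\dots,\mu_K)$. In round $t$ a learner selects an arm $A_t$ and receives a fresh sample $X_t$ from it. Let $\mathcal F_t$ denote the information available after round $t$, including any independent randomization. To find the arm $a^*(\mu)$ with the largest mean, the learner specifies:

- a *sampling rule*, which selects $A_{t+1}$ from $\mathcal F_t$;
- a *stopping time* $\tau_\delta$;
- an $\mathcal F_{\tau_\delta}$-measurable *decision* $\hat a$.

The strategy is *$\delta$-PAC* if, on every model with a unique best arm, it stops almost surely and errs with probability at most $\delta$. Throughout the paper we write
$$L=\log(1/\delta).$$

Garivier and Kaufmann (2016) found the leading term of the sample complexity. They proved that $\mathbb E_\mu[\tau_\delta]\ge T^*(\mu)(L-\log2.4)$ for all $\delta$-PAC strategies. Their main theorem states that Track-and-Stop, with threshold $\log(Ct^\alpha/\delta)$, satisfies $\mathbb E_\mu[\tau_\delta]\le\alpha T^*(\mu)L+o(L)$. Our purpose is to replace this estimate by one that is sharp up to an additive constant.

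Several refinements are known. The thresholds of Kaufmann and Koolen (2021) remove the factor $\alpha$. Under boundedness and sub-Gaussian assumptions, non-asymptotic bounds were given by Degenne et al. (2019), Barrier et al. (2022) and Poiani et al. (2025). For general $K$, the smallest bound on $\mathbb E_\mu[\tau_\delta]-T^*(\mu)L$ that we know of has order $\sqrt{L\log L}$ (Degenne et al., 2019). For Track-and-Stop itself it is $L^{3/4}$ up to logarithmic factors (Poiani et al., 2025). We know of no lower bound showing that this difference must diverge for general $K$. Recent work treats other questions: the leading constant in general models (Degenne and Serré, 2026), and the Gaussian complexity at moderate risks up to constant factors (Aronow et al., 2026).

Finer results exist for two simpler problems. For open-ended tests on a *single stream* of observations, the expansion $L+\frac12\log L+O(1)$ and its optimality are due to Pollak and Siegmund (1975) and Pollak (1978). For sequential design with *finitely many* possible parameters, second-order efficient procedures were obtained by Keener (1984) and Lalley and Lorden (1986). These works are the closest to ours. Best arm identification combines their difficulties: the design has to be learned, all the hypotheses are $K$-dimensional, and $K-1$ competing statistics must cross their thresholds together.

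Our first result is a lower bound. On any compact set of models, every $\delta$-PAC strategy satisfies
$$\int\exp\big(-\mathbb E_\mu[\tau_\delta]/T^*(\mu)\big)\,d\mu=O\big(\delta/\sqrt L\big).$$
Hence about $T^*(\mu)(L+\frac12\log L)$ draws are needed on most models.

Our second result is a $\delta$-PAC strategy that needs at most $T^*(\mu)(L+\frac12\log L)+O(1)$ draws on *every* model. No boundedness or sub-Gaussian assumption is made, and suboptimal arms may be tied. The proof has two parts. We show that D-Tracking brings the stopping statistic to a level $B$ in $T^*(\mu)B+O(1)$ expected rounds. We then build a valid threshold that equals $L+\frac12\log L+O(1)$ along typical trajectories.

Section 2 contains the lower bound. Section 3 describes the strategy, and Section 4 defines its threshold and proves its validity. The sample complexity is bounded in Section 5. Section 6 draws consequences for the original Track-and-Stop, and shows that the exceptional set in the lower bound cannot be removed. The longer proofs are in the appendices.

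## 2. Lower Bounds on the Sample Complexity

The arms have densities $\exp(\theta x-\psi(\theta))$ with respect to a common measure, where $\theta$ ranges over an open interval $\Theta$ on which $\psi''>0$. We parameterize them by their mean, which ranges over the open interval $I=\psi'(\Theta)$, and write $\theta(x)$ for the natural parameter of the law with mean $x$. The Kullback–Leibler divergence
$$d(x,y)=\psi(\theta(y))-\psi(\theta(x))-x\,(\theta(y)-\theta(x))$$
is real-analytic on $I^2$, and is at most a constant times $(x-y)^2$ on compact sets. Let
$$\mathcal S_i=\{\mu\in I^K:\mu_i>\max_{a\ne i}\mu_a\},\qquad\mathcal S=\bigcup_i\mathcal S_i .$$
The norm $|\cdot|$ is Euclidean. The letters $c,c'$ denote positive constants that may change from line to line and never depend on $\delta$ or $t$.

We realize the rewards as $K$ independent i.i.d. sequences, each read in order, and $\hat\mu_{a,n}$ is the average of the first $n$ terms of sequence $a$. After $t$ rounds, $N(t)$ is the vector of numbers of draws and $\hat\mu(t)$ the vector of empirical means. An arm not yet drawn is given a fixed arbitrary empirical mean. We write $\ell_t(v,\lambda)$ for the log-likelihood ratio of model $v$ to model $\lambda$ on $\mathcal F_t$.

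For weights $n\in(0,\infty)^K$, put $d_n(u,\lambda)=\sum_bn_bd(u_b,\lambda_b)$. Let $\Pi_{i,a}(u,n)$ be the vector obtained from $u$ by replacing both $u_i$ and $u_a$ by $(n_iu_i+n_au_a)/(n_i+n_a)$. The identity $d(x,z)=d(x,y)+d(y,z)+(x-y)(\theta(y)-\theta(z))$ gives, for $\Pi=\Pi_{i,a}(u,n)$ and all $\lambda\in I^K$,
$$d_n(u,\lambda)=d_n(u,\Pi)+d_n(\Pi,\lambda)+\frac{n_in_a}{n_i+n_a}(u_i-u_a)\big(\theta(\lambda_a)-\theta(\lambda_i)\big).\tag{1}$$

We use the following facts from Garivier and Kaufmann (2016, Lemmas 3 and 4, Theorem 5, Proposition 6). For $\mu\in\mathcal S_i$, the characteristic time satisfies
$$T^*(\mu)^{-1}=\max_w\ \min_{a\ne i}\ d_w\big(\mu,\Pi_{i,a}(\mu,w)\big),\tag{2}$$
where $w$ ranges over probability vectors with positive entries. The maximizer $w^*(\mu)$ is unique, and the $K-1$ terms of the minimum are equal at $w^*(\mu)$.

### 2.1 A Second-Order Lower Bound

**Theorem 1.** *For every compact set $\mathcal C\subset\mathcal S$ there is a constant $A$ such that, for every $\delta\in(0,1)$ and every $\delta$-PAC strategy,*
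$$\int_{\mathcal C}\exp\Big(-\frac{\mathbb E_\mu[\tau_\delta]}{T^*(\mu)}\Big)\,d\mu\le\frac{A\,\delta}{\sqrt{\log(1/\delta)}}.$$

**Corollary 2.** *(i) For every $\delta$-PAC strategy and every $x>0$, the set of $\mu\in\mathcal C$ such that $\mathbb E_\mu[\tau_\delta]\le T^*(\mu)(L+\frac12\log L-x)$ has Lebesgue measure at most $Ae^{-x}$.*

*(ii) For every family of $\delta$-PAC strategies and Lebesgue-almost every $\mu\in\mathcal S$,*
$$\limsup_{\delta\to0}\Big\{\mathbb E_\mu[\tau_\delta]-T^*(\mu)\big(L+\tfrac12\log L\big)\Big\}>-\infty .$$

Indeed, Theorem 1 says that $\exp(L+\frac12\log L-\mathbb E_\mu[\tau_\delta]/T^*(\mu))$ has integral at most $A$ over $\mathcal C$. Markov's inequality gives (i). Fatou's lemma along a sequence $\delta_n\to0$ gives (ii), since $\mathcal S$ is a countable union of compact sets.

The proof adapts the volume argument behind the coding lower bound of Rissanen (1984). When a strategy stops, it has located $\mu$ among about $L^{K/2}$ cells. The closest alternatives lie on hyperplanes, which meet only about $L^{(K-1)/2}$ cells. So the error probability allowed at a typical alternative is shared among about $\sqrt L$ distinguishable models.

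**Proof of Theorem 1.** The integrand is at most $1$, so we may assume that $\delta$ is small. We may also assume that $\mathcal C\subset\mathcal S_1\cap J^K$ for a compact interval $J\subset I$. The constants below depend neither on the strategy nor on $\mu\in\mathcal C$. Write $\tau=\tau_\delta$ and
$$\mathcal H=\{\lambda\in J^K:\lambda_1=\lambda_a\text{ for some }a\ne1\}.$$
For fixed $t$, the probability of an event of $\mathcal F_t$ is continuous in the model, by Pinsker's inequality. In particular $\mu\mapsto\mathbb E_\mu[\tau]$ is measurable. Every $\lambda\in\mathcal H$ is a limit of models in $\mathcal S\setminus\mathcal S_1$, so $\mathbb P_\lambda(\tau\le t,\hat a=1)\le\delta$ for all $t$. Therefore
$$\mathbb P_\lambda(\tau<\infty,\ \hat a=1)\le\delta\qquad(\lambda\in\mathcal H).\tag{3}$$
The models with $\mathbb E_\mu[\tau]>2T^*(\mu)L$ contribute at most $c\delta^2\le c\delta/\sqrt L$ to the integral. Let $\mathcal C'$ be the rest of $\mathcal C$, and for $\mu\in\mathcal C'$ let $n(\mu)=\mathbb E_\mu[N(\tau)]$.

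*Step 1: every arm is drawn often.* Let $k=\lfloor L/(4\max_{J^2}d)\rfloor$. Fix $\mu\in\mathcal C'$ and an arm $b$. Change only the coordinate $b$ of $\mu$ to obtain $\mu'\in\mathcal H$: take $\mu'_b=\mu_1$ if $b\neq1$, and $\mu'_1=\mu_2$ if $b=1$. By (3),
$$\mathbb P_\mu\big(\hat a=1,\ \ell_\tau(\mu,\mu')\le L/2\big)\le e^{L/2}\delta=\sqrt\delta .$$
Now $\ell_\tau(\mu,\mu')$ is the position after $N_b(\tau)$ steps of a random walk. Up to step $k$, this walk has mean at most $L/4$ and variance at most $cL$. By Kolmogorov's maximal inequality, it exceeds $L/2$ within $k$ steps with probability at most $c/L$. Thus
$$\mathbb P_\mu(N_b(\tau)<k)\le\delta+\sqrt\delta+c/L\le c'/L.\tag{4}$$
In particular, $n(\mu)$ has positive entries.

*Step 2: one alternative.* Let $p_b$ be the density of $\mathcal N(\hat\mu_{b,k},1/k)$ if $N_b(\tau)\ge k$, and that of $\mathcal N(0,1)$ otherwise. This random density is $\mathcal F_\tau$-measurable, and
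$$\log p_b(\mu_b)\ge\tfrac12\mathbf 1\{N_b(\tau)\ge k\}\log k-\tfrac k2(\hat\mu_{b,k}-\mu_b)^2-\tfrac12\mu_b^2-\tfrac12\log(2\pi).$$
By (4), $\mathbb E_\mu[\log p_b(\mu_b)]\ge\frac12\log L-c$. Set
$$f_\mu=e^{L\mathbf 1\{\hat a=1\}}\prod_{b=1}^Kp_b(\mu_b).$$
Since $\delta L\le1$, we have $\mathbb E_\mu[\log f_\mu]\ge L+\frac K2\log L-c$. For $\lambda\in\mathcal H$, Wald's identity gives $\mathbb E_\mu[\ell_\tau(\mu,\lambda)]=d_{n(\mu)}(\mu,\lambda)$. A change of measure and Jensen's inequality then yield
$$\mathbb E_\lambda\big[f_\mu\mathbf 1\{\tau<\infty\}\big]=\mathbb E_\mu\big[f_\mu e^{-\ell_\tau(\mu,\lambda)}\big]\ge c'\,\delta^{-1}L^{K/2}e^{-d_{n(\mu)}(\mu,\lambda)}.$$
Each $p_b$ integrates to one, so by (3) the integral of the left side over $\mu$ is at most $2$. Hence
$$\int_{\mathcal C'}e^{-d_{n(\mu)}(\mu,\lambda)}\,d\mu\le c\,\delta L^{-K/2}\qquad(\lambda\in\mathcal H).\tag{5}$$

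*Step 3: a grid of alternatives.* Choose a set $J_\delta\subset J$ of at most $c\sqrt L$ points such that every point of $J$ is within $L^{-1/2}$ of $J_\delta$. Then $\mathcal H_\delta=\mathcal H\cap J_\delta^K$ has at most $cL^{(K-1)/2}$ elements.

Let $\mu\in\mathcal C'$. By (2), there is $a\ne1$ such that $\Pi=\Pi_{1,a}(\mu,n(\mu))$ satisfies $d_{n(\mu)}(\mu,\Pi)\le\mathbb E_\mu[\tau]/T^*(\mu)$. Round the coordinates of $\Pi$ to obtain $\lambda\in\mathcal H_\delta$ with $\lambda_1=\lambda_a$. The last term of (1) vanishes, and $d_{n(\mu)}(\Pi,\lambda)\le c\,\mathbb E_\mu[\tau]/L\le c'$. It follows that
$$e^{-\mathbb E_\mu[\tau]/T^*(\mu)}\le c\sum_{\lambda\in\mathcal H_\delta}e^{-d_{n(\mu)}(\mu,\lambda)}.$$
Integrating over $\mathcal C'$ and applying (5) completes the proof. ∎

### 2.2 About the Closest Alternatives

For $u\in\mathcal S_i$ and $a\ne i$, let
$$\Lambda_{i,a}(u)=\Pi_{i,a}(u,w^*(u)),$$
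and let $m_{i,a}(u)$ be the common value of the coordinates $i$ and $a$ of this vector. To match Theorem 1, we need the models that share an alternative $\Lambda_{i,a}(u)$ to form a set of dimension at most one. The next two lemmas, proved in Appendix A, give a quantitative form of this property.

**Lemma 3.** *The functions $w^*$, $T^*$ and $\Lambda_{i,a}$ are real-analytic on $\mathcal S_i$.*

A *patch* for the pair $(i,a)$ is a nonempty set of one of the forms
$$\mathcal B\qquad\text{or}\qquad\mathcal B\cap\{\partial m_{i,a}=0\}.$$
Here $\mathcal B\subset\mathcal S_i$ is a closed box with rational vertices, and $\partial$ is a partial derivative of any positive order in the variables $(u_i,u_a)$. Patches are compact, and there are countably many of them. Those of the second form are needed only near critical points of $m_{i,a}$.

**Lemma 4.** *Let $\mu\in\mathcal S_i$ and $a\ne i$. There are a patch $P\ni\mu$, an index $k\in\{i,a\}$ and a constant $c$ such that*
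$$|u-u'|\le c\big(|\Lambda_{i,a}(u)-\Lambda_{i,a}(u')|+|u_k-u'_k|\big)\qquad\text{for all }u,u'\in P.\tag{6}$$

## 3. The Strategy

### 3.1 Sampling Rule: Direct Tracking

We use the D-Tracking rule of Garivier and Kaufmann (2016) unchanged. Extend $w^*$ to $\mathbb R^K\setminus\mathcal S$ by any measurable choice of probability vectors. With $U_t=\{a:N_a(t)<\sqrt t-K/2\}$, the rule is
$$A_{t+1}\in\begin{cases}\operatorname{argmin}_{a\in U_t}N_a(t)&\text{if }U_t\ne\emptyset\quad\text{(forced round)},\\ \operatorname{argmax}_a\ \big[t\,w_a^*(\hat\mu(t))-N_a(t)\big]&\text{otherwise}.\end{cases}$$
It does not depend on $\delta$, and in the analysis we let it run forever. Its accuracy on a model $\mu$ is measured by
$$\Delta_t=|\hat\mu(t)-\mu|+|N(t)/t-w^*(\mu)|,\qquad\bar\Delta_t=\sup_{s\ge t}\Delta_s .$$
The following estimate is proved in Appendix B.1.

**Lemma 5.** *Let $\mu\in\mathcal S$ and $\varepsilon>0$. Under D-Tracking there are constants $c,c'$ such that, for all large $t$,*
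$$\mathbb P_\mu(\bar\Delta_t\ge\varepsilon)\le ce^{-c'\sqrt t}\qquad\text{and}\qquad\mathbb E_\mu[\bar\Delta_t^2]\le c/t .$$

### 3.2 Stopping Rule

Call a time $t$ *regular* if all arms have been drawn and $\hat\mu(t)\in\mathcal S$. At a regular time, let $i$ be the empirical best arm, and for $a\ne i$ set
$$\hat\lambda_{i,a}(t)=\Pi_{i,a}(\hat\mu(t),N(t)),\qquad Z_{i,a}(t)=d_{N(t)}\big(\hat\mu(t),\hat\lambda_{i,a}(t)\big),\qquad Z(t)=\min_{a\ne i}Z_{i,a}(t).$$
These are the generalized likelihood ratio statistics of Track-and-Stop, which go back to Chernoff (1959). We stop at the first regular time such that
$$Z_{i,a}(t)>\beta_{i,a}(t,\delta)\qquad\text{for all }a\ne i,\tag{7}$$
and we output $\hat a=i$. The threshold depends on the data. It will be small when the empirical proportions are close to the optimal proportions of the empirical model.

## 4. Choosing the Threshold

Let $h(x,y)$ be the $L^2$ distance between the square roots of the densities with means $x$ and $y$. For vectors, put $h(u,v)^2=\sum_bh(u_b,v_b)^2$. This Hellinger distance is a bounded metric, and $h(x,y)^2\le d(x,y)$. On compact subsets of $I^K$ it is equivalent to the Euclidean distance. One direction follows from $h^2\le d$, and the other from the Cauchy–Schwarz inequality, because second moments are bounded there.

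Fix a pair $(i,a)$, and omit it from the notation $\Lambda$, $\hat\lambda$, $P_j$, $G_j$, $\Gamma_j$. Let $(P_j)_{j\ge1}$ be a list of its patches, independent of $\delta$, in which each patch occurs infinitely often. Let $G_j$ be a maximal subset of $P_j$ whose points are at least $L^{-1/2}$ apart. Then $G_j$ is finite, and every point of $P_j$ is within $L^{-1/2}$ of $G_j$. The quantity
$$\Gamma_j=\max_{v'\in G_j}\sum_{v\in G_j}\exp\Big(-\frac L{8j}\,h\big(\Lambda(v),\Lambda(v')\big)^2\Big)$$
measures how many grid points can share an alternative. With $N_{\min}(t)=\min_bN_b(t)$, we define
$$\beta_{i,a}(t,\delta)=L+\min_{j\ge L/N_{\min}(t)}\ \min_{v\in G_j}\Big\{\log\big((K-1)j(j+1)\Gamma_j\big)+d_{N(t)}(\hat\mu(t),v)+\frac Lj\,h\big(\hat\lambda(t),\Lambda(v)\big)^2\Big\}.\tag{8}$$
Since $\Gamma_j\ge1$, the expression in braces tends to infinity with $j$, and the minimum is attained.

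**Theorem 6.** *Let $\delta\in(0,1)$. For any sampling rule, the stopping rule (7) with threshold (8) satisfies $\mathbb P_\lambda(\tau_\delta<\infty,\ \hat a\ne a^*(\lambda))\le\delta$ for all $\lambda\in\mathcal S$. The same holds if $(P_j)$ is any sequence of nonempty compact subsets of $\mathcal S_i$.*

**Proof.** Let $a=a^*(\lambda)$ and $i\ne a$. Suppose that the strategy stops at time $t$ and outputs $i$, and let $(j,v)$ attain the minimum in (8). We have $\hat\mu_i(t)>\hat\mu_a(t)$ and $\lambda_a>\lambda_i$, so the last term of (1) is nonnegative. As $N_{\min}(t)\ge L/j$,
$$\begin{aligned}\ell_t(v,\lambda)&=d_{N(t)}(\hat\mu(t),\lambda)-d_{N(t)}(\hat\mu(t),v)\\&\ge Z_{i,a}(t)+\frac Lj\,h(\hat\lambda(t),\lambda)^2-d_{N(t)}(\hat\mu(t),v)\\&>L+\log\big((K-1)j(j+1)\Gamma_j\big)+\frac L{2j}\,h(\Lambda(v),\lambda)^2 .\end{aligned}$$
The last line uses (7) and the triangle inequality for $h$. For fixed $(j,v)$ it is deterministic. Under $\mathbb P_\lambda$, the process $e^{\ell_t(v,\lambda)}$ is a nonnegative martingale with mean one. Ville's maximal inequality and a union bound give
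$$\mathbb P_\lambda(\tau_\delta<\infty,\ \hat a=i)\le\frac\delta{K-1}\sum_{j\ge1}\frac1{j(j+1)\Gamma_j}\sum_{v\in G_j}\exp\Big(-\frac L{2j}h(\Lambda(v),\lambda)^2\Big).$$
Let $v'$ minimize $h(\Lambda(\cdot),\lambda)$ over $G_j$. Then $h(\Lambda(v),\Lambda(v'))\le2h(\Lambda(v),\lambda)$ for all $v\in G_j$, so the inner sum is at most $\Gamma_j$. Summing over $j$ and over $i\ne a$ gives the result. ∎

The grid $G_j$ may have order $L^{K/2}$ points, but $\Gamma_j$ is much smaller on the patches of Lemma 4.

**Lemma 7.** *If $P_j$ satisfies (6), there is a constant $c$, depending on $j$, such that $\Gamma_j\le c\sqrt L$ for all $L\ge1$.*

**Proof.** By (6), the points $(\Lambda(v),v_k)\in\mathbb R^{K+1}$, for $v\in G_j$, are at least $c'L^{-1/2}$ apart. A cube of side $L^{-1/2}$ therefore contains a bounded number of them. Since $v_k$ lies in a bounded interval, a cube of side $L^{-1/2}$ in $\mathbb R^K$ contains $\Lambda(v)$ for at most $c\sqrt L$ points $v\in G_j$. Tile $\mathbb R^K$ by such cubes, one of them centered at $\Lambda(v')$. As $h$ is equivalent to the Euclidean distance on the compact set $\Lambda(P_j)$, we obtain $\Gamma_j\le c\sqrt L\sum_{z\in\mathbb Z^K}e^{-c'|z|^2}$, and the series converges. ∎

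## 5. Sample Complexity Analysis

### 5.1 The Time Needed to Reach a Level

**Proposition 8.** *Let $\mu\in\mathcal S$, $\varepsilon_0>0$ and $c_0\ge0$. Under D-Tracking, let $\sigma_B$ be the first regular time $t\ge T^*(\mu)B/2$ such that*
$$\Delta_t\le\varepsilon_0\qquad\text{and}\qquad Z(t)\ge B+c_0\big(t\Delta_t^2+t/B\big).$$
*Then $\mathbb E_\mu[\sigma_B]\le T^*(\mu)B+O(1)$ as $B\to\infty$.*

The proof is in Appendix C. One might expect a remainder of order $\sqrt B$ when $K\ge3$, because $Z(t)$ is a minimum of several statistics with equal drifts and fluctuations of order $\sqrt t$. However, these statistics are exactly equal when $N(t)=t\,w^*(\hat\mu(t))$. We show that D-Tracking pulls $N(t)$ towards this moving target with a drift bounded away from zero. The statistics then share a single martingale fluctuation, whose expectation vanishes at a stopping time.

### 5.2 Second-Order Optimality in Expectation

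**Theorem 9.** *For every $\delta\in(0,1)$, D-Tracking with the stopping rule (7)–(8) is $\delta$-PAC. For every $\mu\in\mathcal S$ there is a constant $C(\mu)$ such that, for all sufficiently small $\delta$,*
$$\mathbb E_\mu[\tau_\delta]\le T^*(\mu)\Big(\log\frac1\delta+\frac12\log\log\frac1\delta\Big)+C(\mu).$$

**Proof.** Assume $\mu\in\mathcal S_1$, and write $T^*=T^*(\mu)$, $w=w^*(\mu)$ and $\omega=\min_aw_a$.

We first check that the strategy stops for each fixed $\delta$. By Lemma 5, $\Delta_t\to0$ almost surely. So all large times are regular, and $Z_{1,a}(t)/t\to1/T^*$ for $a\ne1$. Take for $P_j$ a box around $\mu$ small enough that $d_w(\mu,v)\le1/(2T^*)$ on it. Using this $j$ in (8) gives $\limsup_t\beta_{1,a}(t,\delta)/t\le1/(2T^*)$. Thus $\tau_\delta<\infty$ almost surely, and Theorem 6 shows that the strategy is $\delta$-PAC.

Now fix $a\ne1$. By Lemma 4, and because each patch is listed infinitely often, there is $j\ge4/(\omega T^*)$ such that $P_j$ contains $\mu$ and satisfies (6). This index does not depend on $\delta$. Pick $v\in G_j$ with $|v-\mu|\le L^{-1/2}$.

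Let $\varepsilon_0\le\omega/2$ be a small constant, and consider a time $t\ge T^*L/2$ with $\Delta_t\le\varepsilon_0$. Then $\hat\mu(t)$ lies in a fixed compact subset of $\mathcal S_1$, and
$$t\ge N_{\min}(t)\ge\omega t/2\ge L/j.$$
So $(j,v)$ is allowed in (8). By smoothness of $\Pi_{1,a}$ and $\Lambda_{1,a}$, both $\hat\lambda(t)$ and $\Lambda(v)$ are within $c(\Delta_t+L^{-1/2})$ of $\Lambda(\mu)$. The last two terms of (8) are therefore at most $c\,t(\Delta_t^2+1/L)$, which gives
$$\beta_{1,a}(t,\delta)\le L+\log\Gamma_j+c+c\,(t\Delta_t^2+t/L).\tag{9}$$
By Lemma 7, $\log\Gamma_j\le\frac12\log L+c$. Take $B=L+\frac12\log L+c'$ with $c'$ large, so that $L\le B\le2L$ for small $\delta$. For a suitable $c_0$, inequality (9) shows that (7) holds at time $\sigma_B$. Hence $\tau_\delta\le\sigma_B$, and Proposition 8 applies. ∎

Together, Theorem 9 and Corollary 2 show that for this strategy
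$$\limsup_{\delta\to0}\Big\{\mathbb E_\mu[\tau_\delta]-T^*(\mu)\big(L+\tfrac12\log L\big)\Big\}$$
is a finite real number for almost every $\mu$. No family of $\delta$-PAC strategies makes it $-\infty$ on a set of positive measure.

## 6. Discussion

Proposition 8 also sharpens Theorem 14 of Garivier and Kaufmann (2016) for their own stopping rule. The exponent $\alpha$ affects only the second-order term.

**Proposition 10.** *Let $\alpha\ge0$ and $r(t)=O(t^\alpha)$. Track-and-Stop with D-Tracking, stopped when $Z(t)>\log(r(t)/\delta)$, satisfies for every $\mu\in\mathcal S$*
$$\mathbb E_\mu[\tau_\delta]\le T^*(\mu)(L+\alpha\log L)+O(1).$$
*For Bernoulli arms and the original choice $r(t)=2(K-1)t$, one has $\mathbb E_\mu[\tau_\delta]=T^*(\mu)(L+\log L)+O(1)$.*

The proof is in Appendix C.3. The original Bernoulli strategy thus exceeds the bound of Theorem 9 by $\frac12T^*(\mu)\log L+O(1)$ draws, and the excess comes entirely from its threshold.

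Next, the words "almost every" cannot be removed from Corollary 2.

**Proposition 11.** *For every countable set $\mathcal D\subset\mathcal S$, there is a family of $\delta$-PAC strategies that satisfies the bound of Theorem 9 on $\mathcal S$, and satisfies $\mathbb E_\mu[\tau_\delta]\le T^*(\mu)L+O(1)$ for every $\mu\in\mathcal D$.*

**Proof.** For each pair $(i,a)$, add the singletons of $\mathcal D\cap\mathcal S_i$ to the patches. The proofs of Theorems 6 and 9 are unchanged. If $P_j=\{\mu\}$, then $\Gamma_j=1$ in (9), and we may take $B=L+c'$. ∎

The lower bound of Garivier and Kaufmann is therefore tight up to an additive constant at any model specified in advance. The term $\frac12T^*(\mu)\log L$ is the cost of being efficient on a set of models of positive measure.

These results are asymptotic. We have not made $C(\mu)$ explicit, and evaluating (8) involves grids whose size is exponential in $K$. We make no claim that the new threshold is preferable at moderate risks. Our analysis does not cover C-Tracking, which follows past targets rather than the current one.

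## 7. Conclusion

The sample complexity of best arm identification is $T^*(\mu)(\log\frac1\delta+\frac12\log\log\frac1\delta)+O(1)$, in the sense that this value is achievable on every model and can be beaten by a diverging amount only on a null set. Two questions remain open. One is to find a closed-form threshold with the same guarantee. The other is to determine the best constant term, averaged over a prior on the models.

## Appendix A. Regularity of the Closest Alternatives

### A.1 Proof of Lemma 3

Take $i=1$. For $a\ne1$ and $x>0$, let
$$z_a(x)=\frac{\mu_1+x\mu_a}{1+x},\qquad g_a(x)=d(\mu_1,z_a(x))+x\,d(\mu_a,z_a(x)).$$
The function $g_a$ is an increasing bijection from $(0,\infty)$ onto $(0,d(\mu_1,\mu_a))$. Let $x_a$ be its inverse. Theorem 5 of Garivier and Kaufmann (2016) states that $w^*(\mu)$ is proportional to $(1,x_2(y^*),\dots,x_K(y^*))$, where $y^*$ is the unique solution in $(0,\min_{a\ne1}d(\mu_1,\mu_a))$ of
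$$F(\mu,y):=\sum_{a\ne1}\frac{d(\mu_1,z_a(x_a(y)))}{d(\mu_a,z_a(x_a(y)))}=1 .$$
We have $\partial_zd(x,z)=(z-x)\theta'(z)$, and hence $g_a'(x)=d(\mu_a,z_a(x))>0$. By the analytic implicit function theorem, $x_a$ is analytic in $(\mu,y)$, with $\partial_yx_a>0$.

The derivative of $z_a$ is negative. So is that of $z\mapsto d(\mu_1,z)/d(\mu_a,z)$ on $(\mu_a,\mu_1)$. Thus $\partial_yF>0$, and a second application of the same theorem shows that $y^*$ is analytic in $\mu$. The functions $w^*$, $\Lambda_{1,a}$ and $1/T^*(\mu)=d_{w^*(\mu)}(\mu,\Lambda_{1,a}(\mu))>0$ are then analytic by composition. ∎

### A.2 Proof of Lemma 4

Write $m=m_{i,a}$ and $\Lambda=\Lambda_{i,a}$. Consider the slice of $\mathcal S_i$ on which $u_b=\mu_b$ for all $b\notin\{i,a\}$. It is convex, and $m$ is not constant on it. Indeed, $u_a<m(u)<u_i$ always holds, so moving $\mu_a$ to a point of $(m(\mu),\mu_i)$ increases $m$.

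By analyticity, some partial derivative of $m$ in $(u_i,u_a)$, of positive order, is therefore nonzero at $\mu$. Take one of minimal order $r\ge1$. Write it as $\partial f/\partial u_l$, where $l\in\{i,a\}$ and $f$ is a derivative of $m$ of order $r-1$. Let $k$ be the other element of $\{i,a\}$, and choose a rational box $\mathcal B\subset\mathcal S_i$ containing $\mu$ on which $|\partial f/\partial u_l|\ge c'>0$.

If $r=1$, then $f=m$ and we take $P=\mathcal B$. If $r>1$, then $f(\mu)=0$ by minimality and we take $P=\mathcal B\cap\{f=0\}$. In both cases $P$ is a patch containing $\mu$, and
$$|f(u)-f(u')|\le|\Lambda(u)-\Lambda(u')|\qquad(u,u'\in P).$$
The mean value theorem on $\mathcal B$ gives
$$c'|u_l-u'_l|\le|f(u)-f(u')|+c\sum_{b\ne l}|u_b-u'_b| .$$
For $b\notin\{i,a\}$, the coordinate $u_b$ is also a coordinate of $\Lambda(u)$. Inequality (6) follows. ∎

## Appendix B. Tracking Results

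In Appendices B and C we fix $\mu\in\mathcal S_1$, omit it from $\mathbb P$ and $\mathbb E$, and write $T^*=T^*(\mu)$, $w=w^*(\mu)$ and $\omega=\min_aw_a$. Constants may depend on $\mu$. Let $W$ be the Jacobian matrix of $w^*$ at $\mu$. Since $w^*$ is bounded on $\mathbb R^K$ and smooth near $\mu$, we have for *all* $u\in\mathbb R^K$
$$|w^*(u)-w|\le c|u-\mu|,\qquad|w^*(u)-w-W(u-\mu)|\le c|u-\mu|^2.\tag{10}$$

### B.1 Proof of Lemma 5

*Forced exploration.* Let $s=\lceil t/2\rceil$. If $N_a(t)<\sqrt s-K/2$, then the rounds $s+1,\dots,t$ are all forced. Each of them draws an arm whose current count is at most $N_a(t)$, so $t-s\le K(N_a(t)+1)$. In either case, $N_a(t)\ge\sqrt t/2$ for all large $t$.

*Proportions.* Let $\rho_x=\sup_{s\ge x}|\hat\mu(s)-\mu|$. Take $t\ge\omega^{-2}$ large, and let $s+1\le t$ be the last round in which arm $a$ was drawn, so that $N_a(t)=N_a(s)+1$.

If $s<\omega t$ or if that round was forced, then $N_a(s)\le\max(\omega t,\sqrt t)\le w_at$. Otherwise $a$ maximizes the numbers $s\,w_b^*(\hat\mu(s))-N_b(s)$, whose sum is zero. In that case (10) gives
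$$N_a(s)\le s\,w_a^*(\hat\mu(s))\le t(w_a+c\rho_{\omega t}).$$
Thus $N_a(t)/t-w_a\le c\rho_{\omega t}+1/t$ for every $a$. These differences sum to zero, and $\rho$ is nonincreasing, so
$$\bar\Delta_t\le c\,(\rho_{\omega t}+1/t).\tag{11}$$

*Concentration.* Let $r_n=\max_a\sup_{k\ge n}|\hat\mu_{a,k}-\mu_a|$. As $\Theta$ is open, there is $c$ such that $\exp(\eta k(\hat\mu_{a,k}-\mu_a)-ck\eta^2)$ is a supermartingale in $k$ for all small $|\eta|$. Ville's inequality, with $|\eta|$ a small multiple of $\min(1,x)$, gives
$$\mathbb P(r_n>x)\le2K\exp\big(-c'n\min(x,x^2)\big).$$
In particular $\mathbb E[r_n^2]\le c/n$ and $\mathbb E[r_1^4]<\infty$.

We have $\rho_t\le\sqrt K\,r_{N_{\min}(t)}$ and $N_{\min}(t)\ge\sqrt t/2$. With (11), this proves the first claim. That claim implies $\mathbb P(N_{\min}(t)<\omega t/2)\le ce^{-c'\sqrt t}$. By the Cauchy–Schwarz inequality,
$$\mathbb E[\rho_t^2]\le K\,\mathbb E\big[r_{\lceil\omega t/2\rceil}^2\big]+K\Big(\mathbb E[r_1^4]\,ce^{-c'\sqrt t}\Big)^{1/2}=O(1/t).$$
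Using (11) again proves the second claim. ∎

### B.2 The Drift Towards the Target

Let $Y_t$ be the martingale with coordinates $N_a(t)(\hat\mu_a(t)-\mu_a)/w_a$, and let $g$ be the gradient of $1/T^*(\cdot)$ at $\mu$. We linearize the stopping statistic and the tracking deficit by setting
$$S_t=t/T^*+\langle g,Y_t\rangle,\qquad D_t=t\,w+WY_t-N(t),\qquad Q_t=t\Delta_t^2 .$$
The coordinates of $D_t$ sum to zero, because each column of $W$ does. The increments of $S_t$ and $D_t$ are bounded in norm by $c(1+|X_{t+1}|)$. They therefore have a uniformly bounded conditional exponential moment.

**Lemma 12.** *There are $c_1\ge1$ and $\varepsilon_1,\kappa>0$ such that, for all large $t$:*

1. *$|S_t-t/T^*|+|D_t|\le c_1t\Delta_t$.*
2. *If $\Delta_t\le\varepsilon_1$, then $t$ is regular and $S_t-c_1(|D_t|+Q_t)\le Z(t)\le S_t+c_1Q_t$.*
3. *If $|D_t|\ge c_1(1+Q_t)$, then $\mathbb E\big[|D_{t+1}|-|D_t|\ \big|\ \mathcal F_t\big]\le-\kappa$.*

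**Proof.** The first claim follows from $|Y_t|\le t\Delta_t/\omega$.

The coordinate $a$ of $t(\hat\mu(t)-\mu)-Y_t$ equals $t(\hat\mu_a(t)-\mu_a)(w_a-N_a(t)/t)/w_a$. Let $D'_t=t\,w^*(\hat\mu(t))-N(t)$ be the deficit used by the sampling rule. By (10), whatever the value of $\Delta_t$,
$$|t(\hat\mu(t)-\mu)-Y_t|\le cQ_t,\qquad|D'_t-D_t|\le cQ_t.\tag{12}$$

For the second claim, let $\Phi_a(u,n)=d_n(u,\Pi_{1,a}(u,n))$. This function is smooth near $(\mu,w)$, and $\Phi_a(u,w^*(u))=1/T^*(u)$ for every $a\neq1$. If $\Delta_t$ is small, then $t$ is regular and $Z(t)=t\min_{a\ne1}\Phi_a(\hat\mu(t),N(t)/t)$. By (2) and the Lipschitz property of $\Phi_a$,
$$0\le t/T^*(\hat\mu(t))-Z(t)\le c|D'_t| .$$
Taylor's formula and (12) give $|t/T^*(\hat\mu(t))-S_t|\le cQ_t$ and $|D_t'|\le|D_t|+cQ_t$. The second claim follows.

For the third claim, write $A=A_{t+1}$. We first show that
$$D_{t,A}\ge\max_aD_{t,a}-cQ_t.\tag{13}$$
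If the round is not forced, $A$ maximizes $D'_{t,a}$ and (13) follows from (12). If it is forced, then $N_A(t)<\sqrt t\le\omega t/2$, so $\Delta_t\ge\omega/2$. The first claim then gives $|D_t|\le cQ_t$, and (13) holds again.

Since the coordinates of $D_t$ sum to zero,
$$\max_aD_{t,a}-\langle D_t,w\rangle\ge\omega\big(\max_aD_{t,a}-\min_aD_{t,a}\big)\ge\omega|D_t|/\sqrt K .$$
The increment $D_{t+1}-D_t$ has conditional mean $w-e_A$, where $e_A$ is a coordinate vector, and bounded conditional second moment. We combine the last display and (13) with the inequality $|x+y|-|x|\le(2\langle x,y\rangle+|y|^2)/(2|x|)$. For $D_t\neq0$ this gives
$$\mathbb E\big[|D_{t+1}|-|D_t|\ \big|\ \mathcal F_t\big]\le-\frac\omega{\sqrt K}+\frac{c(1+Q_t)}{|D_t|}.$$
Take $\kappa=\omega/(2\sqrt K)$ and $c_1$ large enough. ∎

## Appendix C. Expected Sample Complexity Analysis

As in nonlinear renewal theory (Lai and Siegmund, 1979), we apply optional stopping to a linear term and bound the remainder. The difficulty is to control the tracking deficit at the random crossing time. We use an exponential Lyapunov function in the manner of Hajek (1982), multiplied by a weight concentrated near the level to be crossed.

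### C.1 An Overshoot Bound

In this subsection $(S_t)$ denotes a general process.

**Lemma 13.** *Let $(S_t)$, $(V_t)$ and $(\zeta_t)$ be adapted processes for $t\ge t_0$, with $0\le V_{t+1}\le(V_t+\zeta_{t+1})_+$ and $V_{t_0}\ge0$. Put $\xi_{t+1}=S_{t+1}-S_t$. Suppose that, for positive constants $q,\kappa,\eta_0,H$,*
$$\mathbb E[\xi_{t+1}|\mathcal F_t]=q,\qquad\mathbb E[\zeta_{t+1}|\mathcal F_t]\le-\kappa\ \text{ on }\{V_t>0\},\qquad\mathbb E\big[e^{\eta_0(|\xi_{t+1}|+|\zeta_{t+1}|)}\big|\mathcal F_t\big]\le H .$$
*Then there are $\chi,c>0$, depending only on these four constants, with the following property. Let $B\in\mathbb R$, let $t_1\ge t_0$, and let $(R_t)$ be adapted, nonnegative and nondecreasing. Define*
$$\sigma=t_1\wedge\inf\{t\ge t_0:S_t\ge B+V_t+R_t\},\qquad\mathcal E=\{S_{t_0}+\chi V_{t_0}\le B\}.$$
*Then $\mathbb E[(S_\sigma-B)_+\mathbf 1_{\mathcal E}]\le2\,\mathbb E[R_{t_1}]+c$.*

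**Proof.** Let $0<\gamma\le\eta\le\eta_0/2$. The inequality $e^x\le1+x+x^2e^{|x|}/2$ gives
$$\mathbb E\big[e^{\eta\zeta_{t+1}+\gamma|\xi_{t+1}|}\big|\mathcal F_t\big]\le1-\eta\kappa+c\gamma+c\eta^2\ \text{ on }\{V_t>0\},\qquad\mathbb E\big[1-e^{-\gamma\xi_{t+1}}\big|\mathcal F_t\big]\ge\gamma q-c\gamma^2 .$$
Choose $\eta$ small, and then $\gamma\le\eta/4$ small, so that the first bound is at most some $\varrho\in(0,1)$ and the second is at least $\gamma q/2$. Set
$$\chi=\eta/\gamma,\qquad\varphi_t=e^{-\gamma|S_t-B|},\qquad\Psi_t=e^{\eta V_t}\varphi_t .$$

*Time spent near the level.* The function $F(s)=\int_{-\infty}^se^{-\gamma|x-B|}dx$ takes values in $[0,2/\gamma]$. For either sign of $\xi_{t+1}$,
$$F(S_{t+1})-F(S_t)\ge\varphi_t\,(1-e^{-\gamma\xi_{t+1}})/\gamma .$$
Taking expectations and summing gives $\sum_{t\ge t_0}\mathbb E[\varphi_t]\le4/(\gamma q)$.

*Size of $V_t$ near the level.* We have
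$$\Psi_{t+1}\le\varphi_te^{\gamma|\xi_{t+1}|}+\Psi_te^{\eta\zeta_{t+1}+\gamma|\xi_{t+1}|}.$$
Treating separately the cases $V_t>0$ and $V_t=0$, where $\Psi_t=\varphi_t$, we get $\mathbb E[\Psi_{t+1}|\mathcal F_t]\le\varrho\Psi_t+2H\varphi_t$. Moreover $\mathcal E\in\mathcal F_{t_0}$, and $\Psi_{t_0}\le1$ on $\mathcal E$. Therefore
$$\sum_{t\ge t_0}\mathbb E[\Psi_t\mathbf 1_{\mathcal E}]\le\frac{1+8H/(\gamma q)}{1-\varrho}.\tag{14}$$

*Overshoot.* Suppose that $\mathcal E$ holds and that $S_\sigma-B>2R_{t_1}$. Then $\sigma>t_0$, so $S_{\sigma-1}<B+V_{\sigma-1}+R_{t_1}$. With $M=V_{\sigma-1}+|\xi_\sigma|$, this gives $S_\sigma-B\le M+R_{t_1}$. Hence $S_\sigma-B\le2M$ and $|S_{\sigma-1}-B|\le3M$, so that
$$S_\sigma-B\le2Me^{3\gamma M}\varphi_{\sigma-1}\le\frac2\gamma e^{\eta M}\varphi_{\sigma-1}=\frac2\gamma\Psi_{\sigma-1}e^{\eta|\xi_\sigma|}.$$
On the whole of $\mathcal E$ we thus have
$$(S_\sigma-B)_+\le2R_{t_1}+\frac2\gamma\sum_{t\ge t_0}\Psi_te^{\eta|\xi_{t+1}|}.$$
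Taking expectations and using (14) completes the proof. ∎

### C.2 Proof of Proposition 8

We return to the processes of Appendix B.2. Let $B$ be large, $t_0=\lceil T^*B/2\rceil$ and $t_1=\lceil2T^*B\rceil$. No constant below depends on $B$.

*A sufficient condition.* Let $\varepsilon=\min(\varepsilon_0,\varepsilon_1)$. By the first claim of Lemma 12, we can choose $c_2\ge c_0+c_1$ such that $|S_t|\le c_2Q_t$ whenever $\Delta_t>\varepsilon$. Consider, for $t\ge t_0$, the condition
$$S_t\ge B+c_2\big(|D_t|+Q_t+t/B\big).\tag{15}$$
It forces $\Delta_t\le\varepsilon$. By the second claim of Lemma 12, it then implies $\sigma_B\le t$.

*Late times.* For $t\ge t_1$ and $B\ge4c_2T^*$, we have $B+c_2t/B\le3t/(4T^*)$. By the first claim of Lemma 12, condition (15) then holds as soon as $\Delta_t$ is below a positive constant. Lemma 5 gives
$$\mathbb E[(\sigma_B-t_1)_+]=\sum_{t\ge t_1}\mathbb P(\sigma_B>t)\le\sum_{t\ge t_1}ce^{-c'\sqrt t}=O(1).\tag{16}$$

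*Times between $t_0$ and $t_1$.* Let $\bar Q_t=1+\max_{t_0\le s\le t}Q_s$, and set
$$V_t=c_2\big(|D_t|-c_1\bar Q_t\big)_+,\qquad\zeta_{t+1}=c_2\big(|D_{t+1}|-|D_t|\big),\qquad R_t=c_2(c_1+2T^*+2)\,\bar Q_t .$$
Since $\bar Q_t$ is nondecreasing, $V_{t+1}\le(V_t+\zeta_{t+1})_+$. On $\{V_t>0\}$, the third claim of Lemma 12 gives the required negative drift. So Lemma 13 applies with $q=1/T^*$. Let $\sigma$ and $\mathcal E$ be as in that lemma.

For $t\le t_1$ we have $t/B\le2T^*+1$, so the inequality $S_t\ge B+V_t+R_t$ implies (15). Hence $\sigma_B\wedge t_1\le\sigma$. By Lemma 5,
$$\mathbb E[R_{t_1}]\le c\big(1+t_1\mathbb E[\bar\Delta_{t_0}^2]\big)=O(1).$$
By Lemma 12, $S_{t_0}+\chi V_{t_0}\le t_0/T^*+c\,t_0\Delta_{t_0}$. This is at most $B$ when $\Delta_{t_0}$ is below a positive constant, so $\mathbb P(\mathcal E^c)\le ce^{-c'\sqrt B}$.

Finally, $S_t-t/T^*$ is a centered martingale whose increments have bounded conditional variance, and $\sigma\le t_1$. Thus $\mathbb E[S_\sigma^2]\le cB^2$, and optional stopping gives
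$$\frac{\mathbb E[\sigma]}{T^*}=\mathbb E[S_\sigma]\le B+\mathbb E\big[(S_\sigma-B)_+\mathbf 1_{\mathcal E}\big]+\big(\mathbb E[S_\sigma^2]\,\mathbb P(\mathcal E^c)\big)^{1/2}\le B+O(1).$$
As $\sigma_B\le\sigma+(\sigma_B-t_1)_+$, the result follows from (16). ∎

### C.3 Proof of Proposition 10

Since $\log t\le\log L+t/L$, the threshold is at most $L+\alpha\log L+c+\alpha t/L$. Take $B=L+\alpha\log L+c+1$, which is at most $2L$ for small $\delta$, and take $c_0=2\alpha$, $\varepsilon_0=1$. Then $\tau_\delta\le\sigma_B$, and Proposition 8 gives the upper bound.

Now consider Bernoulli arms with $r(t)=2(K-1)t$, and write $\tau=\tau_\delta$. The generalized likelihood ratio statistic of Garivier and Kaufmann is also defined at nonregular times. It always satisfies $Z(t)\le t\log2$, because the numerator of each ratio is at most $1$ and its denominator is at least $2^{-t}$. Hence $\tau\ge L$ and $Z(\tau)\ge L+\log L$.

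We also have $Z(t)\le S_t+cQ_t$ for all large $t$. This is the second claim of Lemma 12 when $\Delta_t\le\varepsilon_1$. Otherwise it holds because both $t$ and $|S_t|$ are at most $cQ_t$. The increments of $S_t$ are bounded and $\mathbb E[\tau]<\infty$, so optional stopping gives
$$\mathbb E[\tau]/T^*=\mathbb E[S_\tau]\ge L+\log L-c\,\mathbb E[Q_\tau].$$
For Bernoulli arms $\Delta_t$ is bounded. Using $L\le\tau\le\sigma_B$, Lemma 5 and (16), we obtain
$$\mathbb E[Q_\tau]\le t_1\,\mathbb E\big[\bar\Delta_{\lceil L\rceil}^2\big]+c\,\mathbb E[(\sigma_B-t_1)_+]=O(1).$$
This proves the matching lower bound. ∎
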